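\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[title]{appendix}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\bz}{\boldsymbol{\zeta}}
\newcommand{\bd}{\boldsymbol{\delta}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\diag}{diag}

\title{Short proofs of normal approximation and\\
concentration bounds for quadratic forms}
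\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, elementary proof of Dicker and Erdogdu's multivariate
normal approximation theorem for quadratic forms in independent random
variables. The proof is an induction on the number of variables: delete
one variable, replace its contribution by an independent Gaussian
vector, and average over the choice of variable. It uses only Taylor's
formula, H\"older's inequality and the variance of a quadratic form.
The resulting bound is stronger than the original. It needs only six
moments, involves only third derivatives of the test function, and does
not depend on the number of variables. We also derive the same authors'
uniform Hanson--Wright inequality from the pointwise inequality by a
single bisection step.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $\zeta_1,\ldots,\zeta_d$ be independent, centered random variables
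and write $\bz=(\zeta_1,\ldots,\zeta_d)^\top$. For use in variance
components estimation, \citet{DE} proved two finite sample results about
quadratic forms in $\bz$. Their Theorem~1 is a concentration inequality
that holds uniformly over a Lipschitz family of forms. Their Theorem~2,
which they regard as the more novel of the two, is a normal
approximation bound for a vector of forms. The main purpose of this
paper is to give a simple proof of the second result. For completeness
we treat the first as well. Both are recovered in full, as consequences
of Theorems~\ref{thm:conc} and~\ref{thm:normal} below.

The proof of Theorem~\ref{thm:conc} is a recursive version of
Kolmogorov's dyadic argument, in the spirit of the bisection method for
maximal inequalities \citep[e.g.][]{Moricz}. That idea is classical; its
use here removes the grids, chaining weights and limit in the original
proof. As in \citet{DE}, the one outside ingredient is the pointwise
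Hanson--Wright inequality \citep{HW,RV}.

Normal approximation for quadratic forms has been approached through
martingales \citep{Hall,deJong}, through the invariance principle
combined with Malliavin calculus \citep{NPR}, and through several
versions of Stein's method \citep{Chatterjee,DP,PS}. \citet{DE} use
exchangeable pairs and the embedding technique of \citet{RR}. Most of
their effort goes into the variances of certain polynomials of degree
four in $\bz$, which take many pages to bound. The shortest route that
we know of in the literature is through Theorem~3.2 of \citet{Dung}, a
bound for general functions of independent variables. It is proved by
combining a martingale covariance formula, an approximate chain rule and
Gaussian interpolation. To apply it, one must again bound the variance
of a polynomial of degree four; Dung's application to quadratic forms
assumes vanishing diagonals.

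The proof of Theorem~\ref{thm:normal} needs none of these steps. It is a
variant of the replacement method of \citet{Lindeberg}. When a variable
is deleted and its contribution is replaced by an independent Gaussian
vector, the second order terms in the Taylor expansions do not cancel,
because the conditional covariance of that contribution is random.
However, if we try each of the $d$ possible deletions on the \emph{same}
vector, then the mismatches add up to a single matrix whose entries have
degree two in $\bz$. The variance formula for a quadratic form shows
that this matrix is small, and induction does the rest. Averaging
Lindeberg's method over the order of replacement is an idea of
\citet{DZ}, who used it for independent summands with unequal moments.
Induction by deleting random rows and columns goes back at least to
\citet{Bolthausen}, and our class of test functions is essentially that
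of \citet{Zolotarev}. We have not seen these ideas applied to quadratic
forms in this way.

Section~\ref{sec:notation} fixes notation, Section~\ref{sec:results}
states the results, and Section~\ref{sec:discussion} comments on their
scope. All proofs are in the Appendices.

\section{Notation}\label{sec:notation}

We write $\|\cdot\|$ for the Euclidean norm of a vector and the operator
norm of a matrix. The Hilbert--Schmidt inner product and norm are
$\langle A,B\rangle=\tr(A^\top B)$ and $\|A\|_{\HS}$. For a random
scalar, vector or matrix $Y$, put
$\|Y\|_{L^p}=(\E\|Y\|_{\HS}^p)^{1/p}$. The sub-Gaussian norm is
$\|\zeta\|_{\psi_2}=\sup_{p\ge1}p^{-1/2}\|\zeta\|_{L^p}$.

For $f:\R^N\to\R$, let $|f|_j$ be the supremum of the absolute values of
all partial derivatives of order $j$. If $f$ is twice differentiable,
let
\[
M(f)=\sup_{\x\ne\y}\frac{\|\nabla^2f(\x)-\nabla^2f(\y)\|_{\HS}}{\|\x-\y\|}.
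\]
Taylor's formula gives
\begin{equation}\label{taylor}
\Big|f(\x+\bh)-f(\x)-\bh^\top\nabla f(\x)
-\tfrac12\langle\nabla^2f(\x),\bh\bh^\top\rangle\Big|
\le\tfrac16M(f)\|\bh\|^3 .
\end{equation}
If $f$ is three times differentiable, then each of the $N^2$ entries of
$\nabla^2f$ is Lipschitz with constant $N^{1/2}|f|_3$, so
$M(f)\le N^{3/2}|f|_3$.

\section{Results for quadratic forms}\label{sec:results}

\subsection{Uniform concentration bound}

\begin{thm}\label{thm:conc}
Let $\zeta_1,\ldots,\zeta_d$ be independent with mean $0$ and
$\|\zeta_i\|_{\psi_2}\le\gamma$. Let $0<L,R<\infty$, and let
$T(\bu)=\diag\{t_1(\bu),\ldots,t_m(\bu)\}$, where each
$t_i:[0,R]^K\to\R$ is $L$-Lipschitz for the Euclidean norm. Given a
nonzero $d\times m$ matrix $V$, put
\[
Q(\bu)=VT(\bu)V^\top,\quad
X(\bu)=\bz^\top Q(\bu)\bz-\E\{\bz^\top Q(\bu)\bz\},\quad
v=\gamma^2\|V^\top V\|.
\]
There is an absolute constant $C$ such that, for all $r>0$ with
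$r^2\ge Cv^2L^2R^2K^2\max(m,K)$,
\begin{multline*}
\Prob\Big\{\sup_{\bu\in[0,R]^K}|X(\bu)|>r\Big\}\\
\le C\exp\left[-\frac1C\min\left\{
\frac{r^2}{v^2(\|T(0)\|_{\HS}^2+KL^2R^2m)},\
\frac{r}{v(\|T(0)\|+K^{1/2}LR)}\right\}\right].
\end{multline*}
\end{thm}

The proof is in Appendix~\ref{app:conc}. Theorem~1 of \citet{DE} asserts
the same inequality for $r^2\ge Cv^2L^2R^2K^3m$. It follows from
Theorem~\ref{thm:conc}, since $\max(m,K)\le Km$.

\subsection{Normal approximation}

The next theorem is the main result. The matrices may have nonzero
diagonals and need not be positive semidefinite, and the covariance
matrix may be singular.

\begin{thm}\label{thm:normal}
Let $\zeta_1,\ldots,\zeta_d$ be independent with mean $0$, variance $1$
and $\E\zeta_i^6\le\beta^6$, where $\beta\ge1$. Let $A_1,\ldots,A_N$ be
real symmetric $d\times d$ matrices, and put
\[
\w=\big(\bz^\top A_k\bz-\tr A_k\big)_{k\le N},\qquad
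q^2=\sum_{k=1}^N\|A_k\|^2,\qquad H=\sum_{k=1}^N\|A_k\|_{\HS}^2 .
\]
Let $\Sigma=\Cov(\w)$ and let $\z$ be a standard normal vector in
$\R^N$. If $f:\R^N\to\R$ is twice differentiable and $M(f)<\infty$, then
\begin{equation}\label{main}
\big|\E f(\w)-\E f(\Sigma^{1/2}\z)\big|\le225\,\beta^6M(f)\,qH .
\end{equation}
\end{thm}

The proof is in Appendix~\ref{app:normal}. We now specialize to the
setting of \citet{DE}.

\begin{cor}\label{cor:DE}
Let $\zeta_1,\ldots,\zeta_d$ be independent with mean $0$, variance $1$
and $\|\zeta_i\|_{\psi_2}\le\gamma$. Let $Q_1,\ldots,Q_K$ be positive
semidefinite $d\times d$ matrices, let $\check Q_k$ be the diagonal part
of $Q_k$, and put $q_*=\max_k\|Q_k\|$. Define $\w\in\R^{2K}$, $\Sigma$
and $\z$ as in Theorem~\ref{thm:normal}, using the matrices
$Q_1,\check Q_1,\ldots,Q_K,\check Q_K$. There is an absolute constant
$C$ such that every three times differentiable $f:\R^{2K}\to\R$ with
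$|f|_3<\infty$ satisfies
\begin{equation}\label{corbound}
\big|\E f(\w)-\E f(\Sigma^{1/2}\z)\big|\le C\gamma^6K^3d\,|f|_3\,q_*^3 .
\end{equation}
\end{cor}

Indeed, $\|\check Q_k\|\le\|Q_k\|$, so \eqref{main} applies with
$\beta=6^{1/2}\gamma$ and
\[
q\le(2K)^{1/2}q_*,\qquad H\le2Kdq_*^2,\qquad M(f)\le(2K)^{3/2}|f|_3 .
\]
Theorem~2 of \citet{DE} is \eqref{corbound} with the larger right-hand
side
\[
C(\gamma+1)^8\big\{K^{3/2}d^{1/2}|f|_2\,q_*^2+K^3d\,|f|_3\,q_*^3\big\}.
\]
Thus their theorem follows, and its first term can be dropped.

The constant in \eqref{main} cannot be replaced by anything below
$1/12$. To see this, take $A_1=\cdots=A_N=I$ and
$f(\x)=(x_1+\cdots+x_N)^3/6$, so that $M(f)qH=N^3d$. Let the $\zeta_i$
be identically distributed with $\E\zeta_1^6=\beta^6\ge36$. Then
$\E\zeta_1^4\le\beta^3$ by Cauchy--Schwarz, and the left side of
\eqref{main} equals $N^3d\,\E(\zeta_1^2-1)^3/6\ge N^3d\beta^6/12$.

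\section{Discussion}\label{sec:discussion}

Dicker and Erdogdu remark that their normal approximation bound appears
not to be optimal. For one form with matrix $A$, it yields asymptotic
normality when $\|A\|^2/\|A\|_{\HS}^2=o(d^{-2/3})$, provided the fourth
moments stay away from $1$. Theorem~\ref{thm:normal} requires only that
this ratio tend to zero. Specifically, suppose that
$\E\zeta_i^4\ge1+\theta$ for all $i$, with $0<\theta\le2$. Then
$\Var(\bz^\top A\bz)\ge\theta\|A\|_{\HS}^2$ by \eqref{varid} below, so
the error for the standardized form is at most
\[
225\,\beta^6\theta^{-3/2}M(f)\,\|A\|/\|A\|_{\HS}.
\]
This rate is not new for a single form in identically distributed
variables, where it is known even in the Kolmogorov distance
\citep{GT,PS}. Our argument, like that of \citet{DE}, concerns smooth
test functions and does not recover those Kolmogorov bounds. We do not
revisit the applications to random-effects models.

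\begin{appendices}

\section{Proof of Theorem \ref{thm:conc}}\label{app:conc}

The Hanson--Wright inequality \citep[Theorem~1.1]{RV} says that there is
an absolute constant $c_0>0$ such that, for every real $d\times d$
matrix $A$ and every $r>0$,
\begin{equation}\label{HW}
\Prob\big(|\bz^\top A\bz-\E\bz^\top A\bz|>r\big)\le
2\exp\left[-c_0\min\left\{\frac{r^2}{\gamma^4\|A\|_{\HS}^2},
\frac{r}{\gamma^2\|A\|}\right\}\right].
\end{equation}
See \citet{Ziemann} for a recent elementary proof. Integrating this tail
bound shows that the $L^p$ norm of the centered form is at most
$C_0\gamma^2(p^{1/2}\|A\|_{\HS}+p\|A\|)$ for all $p\ge1$, with $C_0$
absolute. The matrix $Q(\bu)-Q(\bu')$ has operator norm at most
$L\|V^\top V\|\|\bu-\bu'\|$ and rank at most $m$. Hence
\[
\|X(\bu)-X(\bu')\|_{L^p}\le b\|\bu-\bu'\|,\qquad
b=C_0vL\{(pm)^{1/2}+p\}.
\]

Fix $p\ge2K$. For a cube $I=\bu_I+[0,h]^K\subseteq[0,R]^K$ with $h>0$,
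let $S_I=\max_{\bu\in I}|X(\bu)-X(\bu_I)|$. Let $\kappa$ be the supremum
of $\|S_I\|_{L^p}/h$ over all such cubes. It is finite, because $X$ is
Lipschitz with constant $L\|V^\top V\|(\|\bz\|^2+\E\|\bz\|^2)\in L^p$.
Cutting $I$ into $2^K$ cubes $J$ of side $h/2$ gives
\[
S_I\le\max_J\big\{S_J+|X(\bu_J)-X(\bu_I)|\big\}.
\]
Each term in the maximum has $L^p$ norm at most
$(\kappa+bK^{1/2})h/2$. Bounding the maximum of the $p$th powers by
their sum costs a factor $2^{K/p}\le2^{1/2}$. Therefore
$\kappa\le2^{-1/2}(\kappa+bK^{1/2})$, and so $\kappa\le3bK^{1/2}$. For
$S=\max_{\bu\in[0,R]^K}|X(\bu)-X(0)|$, we conclude that
\begin{equation}\label{Smoment}
\|S\|_{L^p}\le D\{(pm)^{1/2}+p\}\quad\text{for all }p\ge2K,
\qquad D=3C_0vK^{1/2}LR .
\end{equation}

Now put $x=r/(4eD)$ and $p=\min(x^2/m,x)$. If $C$ is large enough, the
assumption on $r$ gives $x^2\ge4K\max(m,K)$, and hence $p\ge2K$. By
\eqref{Smoment}, $\|S\|_{L^p}\le2Dx=r/(2e)$, so Markov's inequality
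gives
\[
\Prob(S>r/2)\le e^{-p}
=\exp\left[-\min\left\{\frac{r^2}{16e^2D^2m},\frac{r}{4eD}\right\}\right].
\]
Finally, bound $\Prob\{|X(0)|>r/2\}$ by \eqref{HW}, using
$\|Q(0)\|\le\|V^\top V\|\|T(0)\|$ and
$\|Q(0)\|_{\HS}\le\|V^\top V\|\|T(0)\|_{\HS}$. Adding the two
probabilities proves the theorem. \qed

\section{Proof of Theorem \ref{thm:normal}}\label{app:normal}

Write $M=M(f)$ and $c=225\beta^6Mq$. All expectations below are finite,
since $\w\in L^3$ and $\nabla^2f$ grows at most linearly.

\paragraph{Deleting one variable.}
Let $A_k=(a^{(k)}_{ij})$, and let $B_k$ be $A_k$ with its diagonal set
to zero. For $i=1,\ldots,d$, define the following vectors in $\R^N$:
\[
\ba_i=\big(a^{(k)}_{ii}\big)_{k\le N},\quad
\bs_i=\big((B_k\bz)_i\big)_{k\le N},\quad
\bd_i=(\zeta_i^2-1)\ba_i+2\zeta_i\bs_i,\quad
\w^{(i)}=\w-\bd_i .
\]
Then $\w^{(i)}$ is the vector of centered forms obtained by deleting row
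and column $i$ from every $A_k$. Neither $\w^{(i)}$ nor $\bs_i$ involves
$\zeta_i$. If $\E_i$ denotes integration over $\zeta_i$ alone, then
$\E_i\bd_i=0$. Also put $\rho_i^2=\sum_{k,j}(a^{(k)}_{ij})^2$, so that
$\rho_i\le q$ and $\sum_i\rho_i^2=H$.

Let $\bg_i$ be a centered Gaussian vector with the same covariance as
$\bd_i$, and take $\bz$, $\bg_i$ and $\z$ to be independent. The error
made by replacing $\bd_i$ with $\bg_i$ is
\[
\varepsilon_i=\E f(\w)-\E f(\w^{(i)}+\bg_i).
\]
We will show that
\begin{equation}\label{key}
\Big|\sum_{i=1}^d\varepsilon_i\Big|\le cH .
\end{equation}

\paragraph{The induction.}
Granting \eqref{key}, we prove the theorem by induction on $d$. For
$d=0$ we have $\w=0$ and there is nothing to prove. Let $d\ge1$ and
$\Sigma_i=\Cov(\w^{(i)})$. Since $\E_i\bd_i=0$, the vectors $\w^{(i)}$
and $\bd_i$ are uncorrelated. Hence $\Sigma_i^{1/2}\z+\bg_i$ has the
same law as $\Sigma^{1/2}\z$. Deleting row and column $i$ does not
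increase $q$, and it lowers $H$ by at least $\rho_i^2$. Conditionally on
$\bg_i$, apply the induction hypothesis to $\w^{(i)}$ and the function
$f(\cdot+\bg_i)$, which has the same constant $M$. This gives
\[
\big|\E f(\w^{(i)}+\bg_i)-\E f(\Sigma^{1/2}\z)\big|\le c(H-\rho_i^2).
\]
Summing over $i$ and using \eqref{key},
\[
d\,\big|\E f(\w)-\E f(\Sigma^{1/2}\z)\big|
\le cH+\sum_{i=1}^dc(H-\rho_i^2)=d\,cH,
\]
which is \eqref{main}. It remains to prove \eqref{key}.

\paragraph{Taylor expansion.}
We have $\|\ba_i\|\le\rho_i$, and $\bs_i=G\bz$ for a matrix $G$ with
$\|G\|_{\HS}\le\rho_i$. Since $\zeta_i$ and $\bs_i$ are independent,
Lemma~\ref{lem:var}(b) in Appendix~\ref{app:lemma} gives
\[
\|\bd_i\|_{L^3}\le(\beta^2+1)\rho_i+2\cdot3^{1/4}\beta^2\rho_i
\le5\beta^2\rho_i .
\]
A centered Gaussian vector satisfies
$\E\|\bg_i\|^4\le3(\E\|\bg_i\|^2)^2$, so
$\E\|\bg_i\|^3\le3\E\|\bd_i\|^3$. Put
\[
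\Gamma_i=\E_i(\bd_i\bd_i^\top)-\E(\bd_i\bd_i^\top),\qquad
\Gamma=\sum_{i=1}^d\Gamma_i .
\]
Expand $f(\w^{(i)}+\bd_i)$ and $f(\w^{(i)}+\bg_i)$ about $\w^{(i)}$ by
\eqref{taylor}. The first order terms have mean zero, so
\[
\big|\varepsilon_i-\tfrac12\E\langle\nabla^2f(\w^{(i)}),\Gamma_i\rangle\big|
\le\tfrac16M\big(\E\|\bd_i\|^3+\E\|\bg_i\|^3\big)
\le\tfrac23M\E\|\bd_i\|^3 .
\]
Next replace $\nabla^2f(\w^{(i)})$ by $\nabla^2f(\w)$. By H\"older's
inequality and the bound
$\|\Gamma_i\|_{L^{3/2}}\le2\|\bd_i\|_{L^3}^2$, this adds an error of at
most
$\tfrac12M\|\bd_i\|_{L^3}\|\Gamma_i\|_{L^{3/2}}\le M\E\|\bd_i\|^3$.
The Hessian is now the same for every $i$, and summation gives
\begin{equation}\label{sum}
\Big|\sum_{i=1}^d\varepsilon_i-\tfrac12\E\langle\nabla^2f(\w),\Gamma\rangle\Big|
\le\tfrac53M\sum_{i=1}^d(5\beta^2\rho_i)^3\le210\,\beta^6MqH .
\end{equation}

\paragraph{The summed covariance error.}
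Let $\mu_i=\E\zeta_i^3$, so that $|\mu_i|\le\beta^2$ by Cauchy--Schwarz.
From the definition of $\bd_i$,
\[
\E_i(\bd_i\bd_i^\top)=\Var(\zeta_i^2)\,\ba_i\ba_i^\top
+2\mu_i(\ba_i\bs_i^\top+\bs_i\ba_i^\top)+4\bs_i\bs_i^\top .
\]
The first term is not random. With
$\bc_k=(\mu_ia^{(k)}_{ii})_{i\le d}$, the $(k,l)$ entry of $\Gamma$ is
therefore
\[
\Gamma_{kl}=2(\bc_k^\top B_l+\bc_l^\top B_k)\bz
+4\{\bz^\top B_kB_l\bz-\tr(B_kB_l)\}.
\]
Put $b_{kl}=\|A_k\|_{\HS}\|A_l\|$, so that $\sum_{k,l}b_{kl}^2=q^2H$.
Since $\|B_l\|\le2\|A_l\|$, we have $\|B_l\bc_k\|\le2\beta^2b_{kl}$ and
$\|B_kB_l\|_{\HS}\le2b_{kl}$. Lemma~\ref{lem:var}(a) now gives
\[
\|\Gamma_{kl}\|_{L^2}\le4\beta^2(b_{kl}+b_{lk})+8\sqrt2\,\beta^2b_{kl},
\qquad\text{whence}\qquad
\|\Gamma\|_{L^2}\le20\beta^2qH^{1/2}.
\]
The same lemma gives $\|\w\|_{L^2}\le\sqrt2\,\beta^2H^{1/2}$. Because
$\E\Gamma=0$,
\[
\tfrac12\big|\E\langle\nabla^2f(\w),\Gamma\rangle\big|
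=\tfrac12\big|\E\langle\nabla^2f(\w)-\nabla^2f(0),\Gamma\rangle\big|
\le\tfrac12M\|\w\|_{L^2}\|\Gamma\|_{L^2}\le15\,\beta^4MqH .
\]
Together with \eqref{sum}, this proves \eqref{key} and the theorem. \qed

\section{Supporting lemma}\label{app:lemma}

The following moment bounds are standard.

\begin{lemma}\label{lem:var}
Let $\bz$ and $\beta$ be as in Theorem~\ref{thm:normal}.
\begin{itemize}
\item[(a)] Every real $d\times d$ matrix $A$, symmetric or not,
satisfies $\Var(\bz^\top A\bz)\le2\beta^4\|A\|_{\HS}^2$.
\item[(b)] Every real matrix $G$ with $d$ columns satisfies
$\|G\bz\|_{L^4}\le3^{1/4}\beta\|G\|_{\HS}$.
\end{itemize}
\end{lemma}

\begin{proof}
The variables $\zeta_i^2-1$ and $\zeta_i\zeta_j$, $i<j$, are mutually
orthogonal. Hence
\begin{equation}\label{varid}
\Var(\bz^\top A\bz)=\sum_i(\E\zeta_i^4-1)a_{ii}^2+\sum_{i<j}(a_{ij}+a_{ji})^2,
\end{equation}
which implies (a). Applying (a) to $G^\top G$ gives
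\[
\E\|G\bz\|^4=\Var(\bz^\top G^\top G\bz)+\|G\|_{\HS}^4
\le3\beta^4\|G\|_{\HS}^4 . \qedhere
\]
\end{proof}

\end{appendices}

\end{document}
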